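\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Sep}{Sep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Entropy Realization for Symbolic Model Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Drewlo's theorem that every entropy in $[0,\log 2)$ is attained by a 0-1 array which is almost automorphic over a prescribed compactification of the acting group.
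The argument works for every finite alphabet and does not need residual finiteness.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Meyer's \textit{cut and project method} \cite{Mey72} produces aperiodic configurations by recording the visits of a dense orbit to a window.
We consider it for a countably infinite amenable group $G$ and a metric compactification $(H,\tau)$ of $G$, that is, an injective homomorphism $\tau$ with dense image in a compact metrizable group $H$.
A window $W\subseteq H$ then defines the \textit{symbolic model set} $\mathbf{1}_W\circ\tau\in\{0,1\}^G$.
For suitable windows this array is almost automorphic, and $H$ is the maximal equicontinuous factor of its orbit closure \cite{CDGJ25}.
This leads to the following question: once $H$ is fixed, which values can the topological entropy take?

Krieger \cite{Kri07} showed that for residually finite $G$, Toeplitz subshifts on $k$ letters attain all entropies in $[0,\log k)$, and \L\k{a}cka and Straszak \cite{LS18} gave a second proof.
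These results do not prescribe the maximal equicontinuous factor.
Drewlo \cite[Thm.~1.4]{Dre26} recently proved that it can be any metric compactification of $G$.
His theorem is the case $k=2$, with $G$ residually finite, of the following statement, whose proof is the main purpose of this article.

\begin{thm}\label{thm: entropy}
Let $G$ be a countably infinite amenable group, let $(H,\tau)$ be a metric compactification of $G$, let $k\geq 2$ and let $h\in[0,\log k)$.
Then some array $x\in\{0,\ldots,k-1\}^G$ is almost automorphic over $H$ and satisfies $\htop(\ol{O_G(x)},G)=h$.
\end{thm}

The proof in \cite{Dre26} builds a window of entropy at least $h$ by an induction with six hypotheses, along F\o lner sets which tile $G$.
It connects this window to one of zero entropy by a path, obtained from partitions of $H$ with null boundaries.
It then applies the continuity of entropy in the Weyl pseudometric \cite{LS18}, the intermediate value theorem and the correspondence between windows and arrays from \cite{CDGJ25}.

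We use none of these tools and reach the value $h$ directly.
We colour larger and larger compact subsets of $H$, subject to one constraint: the uncoloured set keeps Haar measure greater than $t=h/\log k$.
By averaging, every finite subset of $G$ has a translate of which a proportion at least $t$ is uncoloured, and all words can be written there by colouring finitely many points.
This gives entropy at least $h$.
Letting the uncoloured measure decrease to $t$ gives entropy at most $h$.
The coloured sets are arbitrary compact sets, so their boundaries never have to be controlled.

Several ingredients have a history.
Lemma~\ref{lem: aa} is a form of the standard argument for separating covers and semicocycles \cite{MP79,DD02,CP08,FK20,CDGJ25}, and Lemma~\ref{lem: upper} is a version of the entropy bound of Huck and Richard \cite{HR15}.
We prove both in full.
Creating entropy by filling the undetermined positions with all possible words goes back to \cite{MP79,Wil84} and is also used in \cite{Kri07,Dre26}.
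J\"ager, Lenz and Oertel \cite{JLO19} showed that random windows in $\mathbb{R}$ attain the Huck--Richard bound.
To exclude periods we borrow from \cite{Dre26} the idea of testing a small ball against a finite net of another colour.
We use two nearby balls in place of one, which allows this step to be performed on top of any earlier colouring.

The article \cite{Dre26} contains a second realization result, for amorphic complexity \cite{FGJ16}; the case $G=\Z$ is due to Kasjan and Keller \cite{KK25}.
It can be derived quickly from Lemma~\ref{lem: aa}, so we include it.

\begin{thm}\label{thm: ac}
Let $G$ be a countably infinite amenable group with a decreasing sequence $(\Gamma_n)_{n\in\N}$ of finite index normal subgroups whose intersection is trivial and whose indices $[\Gamma_n:\Gamma_{n+1}]$ are bounded.
For every $\alpha\in[1,\infty)$ there is a regular Toeplitz array in $\{0,1\}^G$, almost automorphic over the associated odometer, whose orbit closure has amorphic complexity $\alpha$ along every F\o lner sequence.
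Every non-trivial, finitely generated, torsion-free, nilpotent group satisfies the hypothesis.
\end{thm}

This contains \cite[Thm.~1.2]{Dre26}.
The construction is essentially Drewlo's, but we avoid his carry-over coordinates and the theory of analytic pro-$p$ groups.

\smallskip
\noindent\textit{Structure of the article.}
Section~\ref{sec: prelims} fixes notation.
In Section~\ref{sec: model} we treat almost automorphy and the upper bound on entropy.
Section~\ref{sec: krieger} contains the construction and completes the proof of Theorem~\ref{thm: entropy}.
Theorem~\ref{thm: ac} is proved in Section~\ref{sec: ac}, which is not needed for the main result.

\section{Preliminaries}\label{sec: prelims}
\subsection{Basic definitions and background}
We regard $G$ as a dense subgroup of $H$, acting by left multiplication, and write $e$ for the neutral element.
Let $\nu$ be the Haar probability measure and $d$ a compatible bi-invariant metric on $H$.
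The \textbf{closed} ball of radius $r$ around $\xi$ is denoted by $B_r(\xi)$.
Since $H$ is an infinite compact group, it has no isolated points and $\nu$ has no atoms.
In particular, every non-empty open set contains infinitely many elements of $G$.

Fix a left F\o lner sequence $\F=(F_n)_{n\in\N}$ in $G$.
For $\xi\in H$, every weak$^*$ limit point of the measures $\frac{1}{\#F_n}\sum_{g\in F_n}\delta_{g\xi}$ is invariant under $G$, hence under $H$, and therefore equals $\nu$.
The portmanteau theorem gives
\begin{equation}\label{eq: equi}
\liminf_{n\to\infty}\frac{\#\{g\in F_n: g\xi\in V\}}{\#F_n}\geq\nu(V)\qquad\text{for all $\xi\in H$ and all open $V\subseteq H$.}
\end{equation}

Let $\A=\{0,\ldots,k-1\}$.
The group $G$ acts on the space $\A^G$ of \textbf{arrays} by $(\gamma x)(g)=x(g\gamma)$, and $O_G(x)$ is the orbit of $x$.
We call $x$ \textbf{almost automorphic over $H$} if there is a factor map $\pi:\ol{O_G(x)}\to H$ such that $\pi^{-1}\{\pi(x)\}=\{x\}$ and $H$ is the \textbf{maximal equicontinuous factor}.
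The latter means that every factor map from $\ol{O_G(x)}$ onto an equicontinuous system factors through $\pi$.

\subsection{Topological entropy}
For finite $F\subseteq G$, the words on $F$ which appear in $\ol{O_G(x)}$ form the set $\mathcal{B}_F(x)=\{(\gamma x)|_F:\gamma\in G\}$.
The \textbf{topological entropy} is
\[
\htop(\ol{O_G(x)},G)=\lim_{n\to\infty}\frac{\log\#\mathcal{B}_{F_n}(x)}{\#F_n}.
\]
As is well known, the limit exists and does not depend on $\F$.

\section{Symbolic model sets}\label{sec: model}
For a family $P=(P_a)_{a\in\A}$ of pairwise disjoint subsets of $H$ we put $\dom P=\bigcup_a P_a$.
We say that $P$ \textbf{detects} $\eta\in H$ if $P_a\eta\cap P_b\neq\emptyset$ for some $a\neq b$.

A \textbf{colouring} is a family $U=(U_a)_{a\in\A}$ of pairwise disjoint open sets with $G\subseteq\dom U$.
It defines an array $x_U$ by $x_U(g)=a$ for $g\in U_a$.

\begin{lem}\label{lem: aa}
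If a colouring $U$ detects every $\eta\neq e$, then $x=x_U$ is almost automorphic over $H$.
The factor map $\pi$ satisfies $y(g)=a$ whenever $g\pi(y)\in U_a$.
\end{lem}
\begin{proof}
Let $X=\ol{O_G(x)}$ and let $Z$ be the closure of $\{(\gamma x,\gamma):\gamma\in G\}$ in $X\times H$.
This set is invariant and projects onto both $X$ and $H$.
As the sets $U_a$ are open,
\begin{equation}\label{eq: read}
(y,\xi)\in Z\text{ and } g\xi\in U_a\quad\Longrightarrow\quad y(g)=a.
\end{equation}
Suppose that $(y,\xi),(y,\xi')\in Z$ with $\xi\neq\xi'$.
Since $U$ detects $\xi^{-1}\xi'$, the open set $U_a\xi^{-1}\cap U_b\xi'^{-1}$ is non-empty for some $a\neq b$.
It contains some $g\in G$, and \eqref{eq: read} gives the contradiction $a=y(g)=b$.
So the compact set $Z$ is the graph of a factor map $\pi:X\to H$.
Taking $\xi=e$ in \eqref{eq: read} shows $\pi^{-1}\{e\}=\{x\}$.

Now let $\varphi$ be a factor map from $X$ onto an equicontinuous system, and let $\pi(y)=\pi(y')$.
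Choose $\gamma_n\in G$ with $\gamma_n\pi(y)\to e$.
Then $\gamma_ny$ and $\gamma_ny'$ both converge to $x$, so the distance between $\gamma_n\varphi(y)$ and $\gamma_n\varphi(y')$ tends to $0$.
Equicontinuity of the maps $\gamma_n^{-1}$ forces $\varphi(y)=\varphi(y')$.
Hence $\varphi$ factors through $\pi$.
\end{proof}

\begin{lem}\label{lem: upper}
Every colouring $U$ satisfies $\htop(\ol{O_G(x_U)},G)\leq(1-\nu(\dom U))\log k$.
\end{lem}
\begin{proof}
For $\delta>0$ let $V_\delta$ be the set of $\zeta\in H$ for which $B_\delta(\zeta)$ lies in a single $U_a$.
The sets $V_\delta$ are open and increase to $\dom U$ as $\delta\to0$.
Cover $H$ by balls $B_\delta(\xi_1),\ldots,B_\delta(\xi_m)$.
If $g\xi_i\in V_\delta$, then the letter $x_U(g\gamma)$ is the same for all $\gamma\in G\cap B_\delta(\xi_i)$, because $g\gamma\in B_\delta(g\xi_i)$.
Therefore
\[
\#\mathcal{B}_{F_n}(x_U)\leq\sum_{i=1}^m k^{\#\{g\in F_n\,:\,g\xi_i\notin V_\delta\}}.
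\]
By \eqref{eq: equi}, the entropy is at most $(1-\nu(V_\delta))\log k$.
Let $\delta\to0$.
\end{proof}

\section{Almost automorphic arrays with prescribed entropy}\label{sec: krieger}
Fix $t=h/\log k\in[0,1)$.
A \textbf{partial colouring} is a family $P=(P_a)_{a\in\A}$ of pairwise disjoint, possibly empty, compact subsets of $H$ with
\[
\nu(\dom P)<1-t.
\]
An \textbf{extension} of $P$ is a partial colouring $Q$ with $P_a\subseteq Q_a$ for all $a$.
Finite sets are compact and null, so assigning colours to finitely many points outside $\dom P$ always gives an extension.

\begin{lem}\label{lem: extension}
Let $g\in G$, let $F\subseteq G$ be finite and let $\eps>0$.
Every partial colouring $P$ has an extension $Q$ with the following properties.
\begin{enumerate}
\item $g\in\dom Q$, and $P_a\subseteq\inte(Q_a)$ for all $a$.
\item $\nu(\dom Q)>1-t-\eps$.
\item There is a set $S\subseteq F$ with $\#S\geq t\cdot\#F$ such that for each word $w\in\A^S$, some $\gamma\in G$ satisfies $s\gamma\in Q_{w(s)}$ for all $s\in S$.
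\item $Q$ detects every $\eta$ with $d(\eta,e)\geq\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
Each property is kept when $Q$ is extended further, so we may arrange them one after the other.
In each step $P$ denotes the current partial colouring and $O=H\setminus\dom P$.
This set is open and $\nu(O)>t$; in particular it is non-empty.

(1) If $g\in O$, add $g$ to $P_0$.
Then replace each $P_a$ by its closed $\delta$-neighbourhood.
For small $\delta>0$ these sets are still disjoint and their total measure is still less than $1-t$.

(2) Since $\nu$ is non-atomic and inner regular, $O$ contains a compact set $C$ with $\nu(O)-t-\eps<\nu(C)<\nu(O)-t$.
Add $C$ to $P_0$.

(3) We have $\int_H\#\{s\in F:s\xi\in O\}\,d\nu(\xi)=\nu(O)\cdot\#F$.
So for some $\xi$, the set $S=\{s\in F:s\xi\in O\}$ has at least $t\cdot\#F$ elements.
The set $\{\zeta\in H:S\zeta\subseteq O\}$ is open and contains $\xi$, so it contains infinitely many elements of $G$.
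Among these, choose $\gamma_w$ for $w\in\A^S$ such that the sets $S\gamma_w$ are pairwise disjoint.
This is possible because each choice excludes only finitely many further candidates.
For all $w$ and all $s\in S$, add the point $s\gamma_w$ to $P_{w(s)}$.

(4) Take distinct points $p_0,p_1\in O$ with
\[
d(p_0,p_1)<\min\{\eps/2,\ \dist(P_0,P_1)\},
\]
where $\dist(P_0,P_1)=\infty$ if one of the sets is empty.
Let $0<r<\eps/2$ be so small that the balls $B_r(p_0)$ and $B_r(p_1)$ are disjoint, lie in $O$ and have total measure less than $\nu(O)-t$.
Removing them from $O$ leaves an open set $O'$.
Let $N_0$ be a finite $r/2$-dense subset of $O'$.
Moving its points slightly, we obtain a finite set $N_1\subseteq O'\setminus N_0$ such that both $N_0$ and $N_1$ meet $B_r(\zeta)$ for every $\zeta\in O'$.
Define the extension $Q$ by
\[
Q_a=P_a\cup B_r(p_a)\cup N_a\quad\text{for } a=0,1,\qquad Q_a=P_a\quad\text{for } a\geq2.
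\]

Let $d(\eta,e)\geq\eps$.
Since $d(p_0\eta,p_1\eta)=d(p_0,p_1)<\dist(P_0,P_1)$, there is $a\in\{0,1\}$ with $p_a\eta\notin P_a$.
Moreover, $p_a\eta$ lies in neither of the two balls, because all their points have distance less than $\eps$ from $p_a$, while $d(p_a\eta,p_a)\geq\eps$.
Thus $p_a\eta$ lies either in some $P_b$ with $b\neq a$, or in $O'$.
Accordingly, the ball $B_r(p_a\eta)=B_r(p_a)\eta\subseteq Q_a\eta$ meets $P_b$ or $N_{1-a}$.
In both cases $Q$ detects $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: entropy}]
Enumerate $G=\{g_1,g_2,\ldots\}$.
Let $P^0$ be the partial colouring whose sets are all empty, and obtain $P^n$ from $P^{n-1}$ by applying Lemma~\ref{lem: extension} with $g=g_n$, $F=F_n$ and $\eps=1/n$.
Put $U_a=\bigcup_nP^n_a$.
These sets are pairwise disjoint, and by (1) they are open and cover $G$.
So $U$ is a colouring; let $x=x_U$.

By (4), $U$ detects every $\eta\neq e$, so $x$ is almost automorphic over $H$ by Lemma~\ref{lem: aa}.
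By (3), $\#\mathcal{B}_{F_n}(x)\geq k^{t\cdot\#F_n}$ for all $n$, so the entropy is at least $t\log k=h$.
By (2), $\nu(\dom U)\geq1-t$, so the entropy is at most $h$ by Lemma~\ref{lem: upper}.
\end{proof}

\begin{rem}
For $k=2$, the array $x$ is the symbolic model set of the window $W=\ol{U_1}$, and $\partial W$ is disjoint from $\dom U$.
If $H$ is profinite, then $x$ is constant near each $g\in G$, hence on a coset of a finite index subgroup.
So $x$ is a Toeplitz array, and we recover Krieger's theorem on any alphabet, with prescribed maximal equicontinuous factor.
Theorem~\ref{thm: entropy} also applies to groups which are not residually finite, such as $\mathbb{Q}$ embedded in the circle.
\end{rem}

\section{Amorphic complexity}\label{sec: ac}
We recall the remaining notions in Theorem~\ref{thm: ac}.
An array is \textbf{Toeplitz} if each $g\in G$ lies in a coset $g\Gamma$ of a finite index subgroup on which the array is constant.
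It is \textbf{regular} if, for suitable $\Gamma$, the proportion of cosets on which it is constant is arbitrarily close to $1$.
The \textbf{odometer} of $(\Gamma_n)$ is the compactification $H=\varprojlim G/\Gamma_n$.
The closures $H_n$ of the $\Gamma_n$ are open normal subgroups of index $[G:\Gamma_n]$ with trivial intersection.
For a subshift $X$, let $\Sep(\eps)$ be the largest number of points of $X$ with mutual distances at least $\eps$ in the pseudometric
\[
D_\F(y,y')=\limsup_{n\to\infty}\frac{\#\{g\in F_n:y(g)\neq y'(g)\}}{\#F_n}.
\]
The \textbf{amorphic complexity} of $X$ along $\F$ is $\lim_{\eps\to0}\log\Sep(\eps)/(-\log\eps)$, if this limit exists.

\begin{proof}[Proof of Theorem~\ref{thm: ac}]
Put $\Gamma_0=G$, $m_n=[G:\Gamma_n]$ and $q_n=m_{n+1}/m_n$.
Deleting repetitions and keeping only every $L$-th subgroup does not change $H$.
Taking $L$ large, we may thus assume that $q_n-2\geq q_n^{1-1/\alpha}$ and $q_n\leq M$ for all $n\geq0$ and some constant $M$.
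Call the cosets of $H_n$ the \emph{$n$-cells}, and enumerate $G=\{g_0,g_1,\ldots\}$.

We define a colouring $U=(U_0,U_1)$ together with certain $n$-cells, the \emph{$n$-holes}, of total measure $z_n$.
The only $0$-hole is $H$.
Given the $n$-holes, let $c_n=1$ if $z_n>m_n^{-1/\alpha}$, and $c_n=q_n-2$ otherwise.
Each $n$-hole consists of $q_n$ cells of level $n+1$.
Declare $c_n$ of them, none containing $g_n$, to be $(n+1)$-holes.
Put exactly one of the others into $U_1$ and the rest, of which there is at least one, into $U_0$.
Then $G\subseteq\dom U$.

The numbers $u_n=z_nm_n^{1/\alpha}$ satisfy $u_0=1$ and $u_{n+1}/u_n=c_nq_n^{1/\alpha-1}$.
This ratio lies in $[1/M,1]$ if $u_n>1$, and in $[1,M]$ otherwise.
Hence $1/M\leq u_n\leq M$ for all $n$.
In particular $z_n\to0$.
Every $n$-cell which is not a hole has a single colour, so $x_U$ is a regular Toeplitz array.

Let $\eta\in H_n\setminus H_{n+1}$.
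Right multiplication by $\eta$ fixes every $n$-cell and moves every $(n+1)$-cell.
In each $n$-hole, the $(n+1)$-cell that was put into $U_1$ is therefore sent to a cell of $U_0$ or to an $(n+1)$-hole.
In both cases its image contains an $(n+2)$-cell lying in $U_0$, so
\begin{equation}\label{eq: overlap}
\nu(U_1\eta\cap U_0)\geq z_n/M^2.
\end{equation}
Thus Lemma~\ref{lem: aa} applies and gives a factor map $\pi:\ol{O_G(x_U)}\to H$.

Take $y,y'\in\ol{O_G(x_U)}$ and let $\eta=\pi(y)^{-1}\pi(y')$.
If $\eta\in H_n$, then $y(g)=y'(g)$ unless $g\pi(y)$ lies in an $n$-hole.
On the other hand, $y(g)\neq y'(g)$ whenever $g\pi(y')\in U_1\eta\cap U_0$.
By \eqref{eq: equi} and \eqref{eq: overlap},
\[
D_\F(y,y')\leq Mm_n^{-1/\alpha}\ \text{ if }\eta\in H_n,\qquad
D_\F(y,y')\geq M^{-3}m_n^{-1/\alpha}\ \text{ if }\eta\notin H_n.
\]
As $\pi$ is onto and there are $m_n$ cells of level $n$, we get $\Sep(\eps)\leq m_n$ for $\eps>Mm_n^{-1/\alpha}$, and $\Sep(\eps)\geq m_n$ for $\eps\leq M^{-3}m_n^{-1/\alpha}$.
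Since $m_{n+1}\leq Mm_n$, it follows that $\Sep(\eps)$ stays within constant factors of $\eps^{-\alpha}$ as $\eps\to0$.
So the amorphic complexity is $\alpha$.

Finally, let $G$ be non-trivial, finitely generated, torsion-free and nilpotent.
Then $G$ is countably infinite and amenable.
By Gruenberg's theorem \cite{Gru57}, such a group is residually a finite $p$-group for every prime $p$.
So $G$ has a decreasing sequence of normal subgroups of $2$-power index with trivial intersection.
The chief factors of a finite $2$-group have order $2$, so this sequence can be refined to a sequence of normal subgroups with $[\Gamma_n:\Gamma_{n+1}]=2$ for all $n$.
\end{proof}

\end{document}
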